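\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{nothing}[theorem]{}
\newcommand{\qed}{\nobreak\hfill$\Box$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\FF}{\mathbb{F}}
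\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\trl}{\lhd}
\newcommand{\Sigmahat}{\widehat{\Sigma}}

\title{Blocks of the bifree and left-free double Burnside ring over arbitrary coefficient rings\footnote{{\bf MR Subject Classification:} 19A22, 20C08, 20C20.
{\bf Keywords:} Double Burnside ring, blocks, Hecke algebra, Brauer homomorphism, Steinberg module.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
\noindent
For every finite group and every commutative ring, we describe the central idempotents of the bifree and the left-free double Burnside algebra in terms of those of certain Hecke algebras. For every finite $p$-group, we list the blocks of both algebras over $\ZZ_p$ and over fields of characteristic $p$.
\end{abstract}

\section{Introduction}

This paper is concerned with the blocks, that is, the primitive central idempotents, of the algebras $RB^\Delta(G,G)\subseteq RB^{\trl}(G,G)$ for a finite group $G$ and a commutative ring $R$. These are the scalar extensions to $R$ of the Grothendieck rings of finite bifree and finite left-free $(G,G)$-bisets.

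Boltje and K\"ulshammer \cite{BK} found the blocks for $R=\ZZ$. Those of $B^\Delta(G,G)$ correspond to the isomorphism classes of perfect subgroups, and $B^{\trl}(G,G)$ has only one. Their results extend to integral domains in which the prime divisors of all $|\Out(U)|$, $U\le G$, are non-zero non-units, and to fields in which these primes are units, with further restrictions on the characteristic. In general this leaves out the $p$-adic integers $\ZZ_p$ and the fields of characteristic $p$ dividing $|G|$. Related decompositions are due to Webb \cite{W} and Barker \cite{Ba} for categories of biset functors, and to Bouc \cite{Bo} when the group orders are invertible. For a $p$-group $G$, the primitive idempotents of $\ZZ_pB^{\trl}(G,G)$ give the stable splitting of $BG$ and were studied in \cite{BF} and \cite{MaP}. We know of no earlier determination of the central ones.

\smallskip
Our first two theorems remove all hypotheses on $R$. Fix representatives $\Sigmahat_G$ for the subgroups of $G$ up to isomorphism. For a finite group $U$, let $X_U$ be the $\Aut(U)$-set of $G$-conjugacy classes $[\mu]$ of injective homomorphisms $\mu\colon U\to G$, and set $\calH_R(U):=\End_{R\Aut(U)}(RX_U)$. Isomorphic groups have canonically isomorphic Hecke algebras $\calH_R(U)$, and we identify them. Boltje and Danz \cite{BD} constructed an algebra homomorphism
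\[
 \sigma\colon RB^\Delta(G,G)\to\prod_{U\in\Sigmahat_G}\calH_R(U),\qquad e\mapsto(e_U).
\]
Suppose that $U\trianglelefteq V\le G$ and that $V/U$ is a $p$-group, and put $\bar R:=R/pR$. Then $V/U$ acts on $X_U$ by conjugation. For $f\in\calH_R(U)$, the Brauer homomorphism gives an endomorphism $\Br_V(f)$ of $\bar RX_U^V$: keep the rows and columns of $f$ indexed by fixed points, and reduce modulo $p$. Restriction of homomorphisms gives a map $r\colon\bar RX_V\to\bar RX_U^V$.

\begin{theorem}\label{thm bifree}
Let $R$ be any commutative ring. Then $\sigma$ maps the central idempotents of $RB^\Delta(G,G)$ bijectively onto the families $(e_U)$ of central idempotents $e_U\in\calH_R(U)$ which satisfy
\begin{equation}\label{eqn C}
 r\circ e_V=\Br_V(e_U)\circ r
\end{equation}
whenever $U$ is normal of prime index in $V\le G$.

If $R$ is connected, the blocks of $RB^\Delta(G,G)$ therefore correspond to the classes of pairs $(U,b)$, with $U\in\Sigmahat_G$ and $b$ a block of $\calH_R(U)$, under the following equivalence relation. It is generated by $(U,b)\sim(V,c)$ whenever $\Br_V(b)\circ r\circ c\neq0$ for some embedding of $U$ as a normal subgroup of prime index in $V$.
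\end{theorem}

We write $\Aut(V,M)$ for the stabilizer in $\Aut(V)$ of a subgroup $M$ of $V$.

\begin{theorem}\label{thm left-free}
Let $R$ be any commutative ring. The central idempotents of $RB^{\trl}(G,G)$ are precisely the central idempotents $e$ of $RB^\Delta(G,G)$ such that
\begin{equation}\label{eqn L}
 h\circ e_V=e_{V/M}\circ h\quad\text{for all $M\trianglelefteq V\le G$, $h\in\Hom_{R\Aut(V,M)}(RX_V,RX_{V/M})$.}
\end{equation}
If $R$ is connected, the blocks are obtained by adding to the relation of Theorem~\ref{thm bifree} all $(V/M,b)\sim(V,c)$ with $\Hom_{R\Aut(V,M)}(cRX_V,bRX_{V/M})\neq0$.
\end{theorem}

For general $G$ we do not compute the blocks of the Hecke algebras. They must enter any answer, because $\sigma$ is an isomorphism when $|G|$ is invertible in $R$, see \cite[Remark~3.5]{BK}. In the next two theorems they are eliminated. Here $\varphi$ is Euler's function.

\begin{theorem}\label{thm nilpotent}
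Let $G$ be nilpotent and let $R$ be connected. If no prime divisor of $|G|\,\varphi(|G|)$ is invertible in $R$, then $RB^\Delta(G,G)$ and $RB^{\trl}(G,G)$ have only one block. For abelian $G$, this condition is also necessary for $RB^\Delta(G,G)$ to have only one block.
\end{theorem}

The rank of a $p$-group is the largest rank of an elementary abelian subgroup. For odd $p$, we denote by $p^{1+2}_+$ the non-abelian group of order $p^3$ and exponent $p$.

\begin{theorem}\label{thm p-groups}
Let $G\neq1$ be a $p$-group of rank $m$, and let $R$ be $\ZZ_p$ or a field of characteristic $p$.

\smallskip
{\rm(a)} The algebra $RB^\Delta(G,G)$ has $n_1+n_2$ blocks, where
\[
 n_1=\begin{cases}p-1&\text{if $G$ is abelian,}\\ 2&\text{if $G\cong p^{1+2}_+$ and $p\equiv1\bmod 3$,}\\ 1&\text{otherwise.}\end{cases}
\]
Moreover, $n_2=p-2$ if $m\ge2$ and $C_G(E)=E$ for every elementary abelian subgroup $E$ of rank $m$, and $n_2=0$ otherwise.

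\smallskip
{\rm(b)} The algebra $RB^{\trl}(G,G)$ has $n_1'+n_2'$ blocks. Here $n_1'=p-1$ if $G$ is abelian, and $n_1'=1$ otherwise. Moreover, $n_2'=p-2$ if $m\ge2$ and every subgroup which cannot be generated by $m-1$ elements is elementary abelian, and $n_2'=0$ otherwise.
\end{theorem}

The idempotents behind these numbers are written down in Proposition~\ref{prop families}. The terms $p-2$ come from the non-trivial twists of the Steinberg module of $\GL_m(p)$, whose role in stable splittings goes back to Mitchell and Priddy \cite{MiP}.

\medskip
After fixing notation in Section~\ref{sec notation}, we prove Theorem~\ref{thm bifree} in Section~\ref{sec bifree} and Theorem~\ref{thm left-free} in Section~\ref{sec left-free}. Section~\ref{sec nilpotent} contains the proofs of Theorems~\ref{thm nilpotent} and~\ref{thm p-groups}, except for the key Lemma~\ref{lem key}, which occupies Section~\ref{sec key}. Section~\ref{sec ex} gives examples.

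\section{Notation}\label{sec notation}

\begin{nothing}{\bf Generalities.}\quad
All groups are finite. For $U,V\le G$ we write $\Aut_V(U)$ for the group of automorphisms $c_g\colon u\mapsto gug^{-1}$ of $U$ with $g\in N_V(U)$, and we abbreviate $H_U:=\Aut_G(U)$. For a $p$-group $V$, the symbols $V'$, $\Phi(V)$, $\Omega_1(V)$ and $V^p$ have their usual meaning.

For an abelian group $M$ we put $RM:=R\otimes_\ZZ M$. The ring $R$ is {\em connected} if it has exactly two idempotents. Finitely generated projective $R$-modules then have constant rank. In particular, the identity of an $R$-algebra which is free of finite rank is a finite sum of blocks.
\end{nothing}

\begin{nothing}{\bf Bisets acting on homomorphisms.}\quad
Let $Y_U\supseteq X_U$ be the set of $G$-conjugacy classes of all homomorphisms $U\to G$. Let $A$ be a left-free $(G,G)$-biset and let $[\mu]\in Y_U$. If the orbit $Ga\in G\backslash A$ is fixed by $\mu(U)$, then $a\mu(u)=\lambda_a(u)a$ defines a homomorphism $\lambda_a\colon U\to G$. Set
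\[
 [A]\cdot[\mu]:=\sum_{Ga\in(G\backslash A)^{\mu(U)}}[\lambda_a].
\]
This is an action of $RB^{\trl}(G,G)$ on $RY_U$. Indeed, the fibre of $G\backslash(A'\times_GA)\to G\backslash A$ over a fixed point $Ga$ is $G\backslash A'$, with $U$ acting through $\lambda_a$. The action commutes with $\Aut(U)$. The coefficient of $[\lambda]$ in $[A]\cdot[\mu]$ is
\begin{equation}\label{eqn marks}
 |A^{L(\lambda,\mu)}|\,/\,|C_G(\lambda(U))|,\qquad\text{where } L(\lambda,\mu):=\{(\lambda(u),\mu(u))\mid u\in U\}.
\end{equation}
Bifree bisets preserve kernels, so $RY_U=\bigoplus_{M\trianglelefteq U}RX_{U/M}$ as $RB^\Delta(G,G)$-modules. The action on the modules $RX_U$ is the map $\sigma$.
\end{nothing}

The following lemma is a form of the ghost ring isomorphisms of \cite{BD}.

\begin{lemma}\label{lem rational}
The map $\sigma$ is an isomorphism for $R=\QQ$, and the above action gives an isomorphism of $\QQ B^\Delta(G,G)$-bimodules
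\[
 \QQ B^{\trl}(G,G)\cong\bigoplus_{V\in\Sigmahat_G}\Hom_{\QQ\Aut(V)}(\QQ X_V,\QQ Y_V).
\]
\end{lemma}

\begin{proof}
Via $L(\lambda,\mu)$, the $\Aut(V)$-orbits on the sets $Y_V\times X_V$, $V\in\Sigmahat_G$, correspond to the conjugacy classes of subgroups $L\le G\times G$ with $(G\times G)/L$ left-free. The orbits on the sets $X_V\times X_V$ correspond to the bifree ones. Both claims now follow from (\ref{eqn marks}), since the table of marks is triangular with non-zero diagonal.
\end{proof}

\section{Central idempotents of $RB^\Delta(G,G)$}\label{sec bifree}

The following standard facts reduce our problem to fields.

\begin{lemma}\label{lem etale}
Let $\Lambda$ be a ring which is free of finite rank over $\ZZ$, and let $\calC_\Lambda(R)$ be the set of central idempotents of $R\Lambda$.

\smallskip
{\rm(a)} The functor $\calC_\Lambda$ is an affine \'etale scheme over $\ZZ$. If $\calO$ is a complete discrete valuation ring with residue field $k$, then $\calC_\Lambda(\calO)\to\calC_\Lambda(k)$ is bijective.

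\smallskip
{\rm(b)} Let $M$ be a $\Lambda$-bimodule which is free of finite rank over $\ZZ$. The central idempotents which commute with all elements of $RM$ form an open and closed subscheme of $\calC_\Lambda$. It depends only on the bimodule $\QQ M$.

\smallskip
{\rm(c)} A morphism of \'etale $\ZZ$-schemes which is bijective on $k$-points for all algebraically closed fields $k$ is an isomorphism.
\end{lemma}

\begin{proof}
(a) The functor is defined by finitely many polynomial equations. Let $I$ be an ideal of $R$ with $I^2=0$. An element of $\calC_\Lambda(R/I)$ lifts to an idempotent $e\in R\Lambda$. The module $P=eR\Lambda(1-e)\oplus(1-e)R\Lambda e$ satisfies $P=IP$, so $P=0$ and $e$ is central. The lift is unique, because commuting idempotents which are congruent modulo the Jacobson radical are equal. This gives both assertions.

(b) Let $R$ be the coordinate ring of $\calC_\Lambda$ and let $e$ be the universal idempotent. The subscheme is the locus where the finitely generated projective module $eRM(1-e)\oplus(1-e)RMe$ has rank $0$. The rank is locally constant. By flatness, every connected component of $\calC_\Lambda$ has a point of characteristic $0$.

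(c) Such a morphism is \'etale, radicial and surjective. Apply \cite[17.9.1]{EGA}.
\end{proof}

\begin{lemma}\label{lem necessary}
Equation (\ref{eqn C}) holds for every element $e\in RB^\Delta(G,G)$ and all $U\trianglelefteq V\le G$ such that $V/U$ is a $p$-group.
\end{lemma}

\begin{proof}
We may assume that $e=[A]$. Let $[\mu]\in X_V$ and $[\lambda]\in X_U^V$. The coefficient of $[\lambda]$ in $e_U[\mu|_U]$ counts the points $Ga\in(G\backslash A)^{\mu(U)}$ with $[\lambda_a]=[\lambda]$. Since $\lambda_{a\mu(v)}=\lambda_a\circ c_v$ for $v\in V$, the group $V/U$ permutes these points. The number of fixed points is the coefficient of $[\lambda]$ in $r(e_V[\mu])$. The two numbers are congruent modulo $p$.
\end{proof}

Call a family $(f_U)\in\prod_{U\in\Sigmahat_G}\calH_R(U)$ {\em compatible} if it satisfies (\ref{eqn C}) for all pairs of prime index. The next result is an analogue of Dress's congruences \cite{D} for the Burnside ring.

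\begin{proposition}\label{prop image}
Let $k$ be a field of characteristic $p$. Then $\sigma(kB^\Delta(G,G))$ is the set of all compatible families.
\end{proposition}

\begin{proof}
One inclusion is Lemma~\ref{lem necessary}. Let $f\neq0$ be compatible and let $U$ have maximal order with $f_U\neq0$. Suppose that $[\lambda]$ has a non-zero coefficient in $f_U[\mu]$. Replacing $U$ by $\mu(U)$, we may assume that $\mu$ is the inclusion. Set
\[
 W:=\{g\in N_G(U)\mid[\lambda\circ c_g]=[\lambda]\}\ge U.
\]
We claim that $p\nmid[W:U]$. Otherwise choose $U<V\le W$ with $[V:U]=p$, and let $\nu\colon V\to G$ be the inclusion. Then $[\lambda]\in X_U^V$ and $\Br_V(f_U)[\mu]=r(f_V[\nu])=0$, a contradiction.

Let $L=L(\lambda,\mu)$ and $x=[(G\times G)/L]$. The second projection maps $N_{G\times G}(L)$ onto $W$ with kernel $C_G(\lambda(U))\times1$. By (\ref{eqn marks}), the matrix of $x_U$ has the entry $[W:U]$ on the $\Aut(U)$-orbit of $([\lambda],[\mu])$ and is zero elsewhere. Moreover $x_{U_1}=0$ if $|U_1|\ge|U|$ and $U_1\not\cong U$. Subtracting a multiple of $\sigma(x)$ from $f$ thus clears one orbit of entries, and otherwise changes only components at smaller groups. After finitely many steps we reach $0$.
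\end{proof}

\begin{proof}{\bf of Theorem~\ref{thm bifree}.}\quad
Put $\Lambda=B^\Delta(G,G)$ and $\calH=\prod_U\calH_\ZZ(U)$, so that $R\calH=\prod_U\calH_R(U)$. By Lemmas~\ref{lem rational} and~\ref{lem etale}(b), $\sigma$ induces a morphism $\calC_\Lambda\to\calC_\calH$.

The fibre of $\calC_\calH$ over a prime $p$ is a finite disjoint union of spectra of fields, and the equations (\ref{eqn C}) for index $p$ single out some of its points. Deleting the other points, for each $p$ dividing $|G|$, gives an open subscheme $\calC'$. Its $R$-points are the compatible families of central idempotents. By Lemmas~\ref{lem necessary} and~\ref{lem etale}(c), it suffices to show that $\calC_\Lambda(k)\to\calC'(k)$ is bijective for algebraically closed $k$.

In characteristic $0$ this follows from Lemma~\ref{lem rational}. In characteristic $p$, let $\calO$ be the ring of Witt vectors of $k$. Since $\sigma$ is injective over $\calO$, injectivity follows from Lemma~\ref{lem etale}(a). Let $f\in\calC'(k)$, with lift $\hat f\in\calC_\calH(\calO)$. By Proposition~\ref{prop image}, $f$ is an idempotent of the quotient $\sigma(k\Lambda)$ of $\calO\Lambda$, so it lifts to an idempotent $e\in\calO\Lambda$. The idempotents $\sigma(e)$ and $\hat f$ commute and are congruent modulo $p$. Hence $\sigma(e)=\hat f$, and $e$ is central.

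For the last assertion, note that (\ref{eqn C}) is equivalent to $\Br_V(e_U)\,r\,(1-e_V)=0=\Br_V(1-e_U)\,r\,e_V$.
\end{proof}

\section{Central idempotents of $RB^{\trl}(G,G)$}\label{sec left-free}

We need one result of Boltje and K\"ulshammer \cite[Corollary~5.3]{BK}: for a field $K$ of characteristic $0$, all central idempotents of $KB^{\trl}(G,G)$ lie in $KB^\Delta(G,G)$.

\bigskip
\begin{proof}{\bf of Theorem~\ref{thm left-free}.}\quad
Put $\Lambda=B^\Delta(G,G)$ and $\Gamma=B^{\trl}(G,G)$. Let $\calC''\subseteq\calC_\Lambda$ be the subscheme attached to the bimodule $\Gamma$ by Lemma~\ref{lem etale}(b). By Lemma~\ref{lem rational}, it is also the subscheme attached to $\bigoplus_V\Hom_{\ZZ\Aut(V)}(\ZZ X_V,\ZZ Y_V)$. The decomposition $RY_V=\bigoplus_MRX_{V/M}$ and Frobenius reciprocity show that $\calC''(R)$ is defined by (\ref{eqn L}).

It remains to see that the inclusion $\calC''\to\calC_\Gamma$ is surjective on $k$-points for algebraically closed $k$. In characteristic $0$ this is the quoted result. In characteristic $p$, lift to the Witt ring $\calO$, with field of fractions $K$, and use $K\Lambda\cap\calO\Gamma=\calO\Lambda$. The statement on blocks follows as before.
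\end{proof}

\begin{remark}
For the integral domains of \cite[Theorems~3.8 and~5.11]{BK}, each $\calH_R(U)$ has one block by \cite[Proposition~3.3]{BK}. Theorem~\ref{thm bifree} then joins $U$ and $V$ exactly when their prime index is not invertible. In Theorem~\ref{thm left-free}, the choice $M=V$ joins every $V$ to the trivial group. This recovers those two theorems.
\end{remark}

\section{Central idempotents for nilpotent groups}\label{sec nilpotent}

In this section $G$ is nilpotent, with a fixed chief series $(G_i)$, and $e$ is a central idempotent of $RB^\Delta(G,G)$.

\begin{nothing}\label{noth functions}{\bf Modules of functions.}\quad
Let $F_U$ be the $R\Aut(U)$-module of functions $X_U\to R$. We view its elements as linear forms on $RX_U$ and set $ef:=f\circ e_U$. Then $e$ is central in $\End_{R\Aut(U)}(F_U)$. Consequently:
\begin{quote}
$(*)$\quad If a submodule $F$ of $F_U$ is also a quotient of $F_U$, then $F$ is $e$-stable, and every homomorphism $F\to F_U$ commutes with $e$.
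\end{quote}
The orbits of $\Aut(U)$ on $X_U$ correspond to the conjugacy classes of subgroups isomorphic to $U$. For $U\le G$, the orbit of the inclusion is $H_U\backslash\Aut(U)$. Let $H_U\le S\le\Aut(U)$, and let $\chi\colon S\to R^\times$ be a homomorphism which is trivial on $H_U$. Extending functions by zero, we regard
\[
 F(S,\chi):=\{f\colon\Aut(U)\to R\mid f(s\omega)=\chi(s)f(\omega)\text{ for all }s\in S\}
\]
as a submodule of $F_U$; the action is by right translation. It is generated by the function $\dot\chi$ which equals $\chi$ on $S$ and $0$ elsewhere. As $\dot\chi$ is $H_U$-fixed, $(*)$ applies to $F(S,\chi)$. For trivial $\chi$ we write $F(S)$ and $1_S$. Note that $e_U=0$ if and only if $eF(H_{U_1})=0$ for all $U_1\le G$ isomorphic to $U$.
\end{nothing}

\begin{lemma}\label{lem subnormal}
Let $R$ be connected, and let $H_U\le S\trianglelefteq S_1\le\Aut(U)$, where $[S_1:S]$ is a prime $\ell$ which is not invertible in $R$. If $eF(S_1)=0$, then $eF(S)=0$.
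\end{lemma}

\begin{proof}
Since $eF(S)$ is projective of constant rank, we may assume that $R$ is a field of characteristic $\ell$. By $(*)$, the group $S_1/S$ acts on $eF(S)$ by left translation. If $eF(S)\neq0$, there is a non-zero fixed vector, and it lies in $eF(S_1)$.
\end{proof}

Let $U\le V\le G$. We call $U$ {\em closed} in $V$ if $\omega(U)=U$ for every $\omega\in\Aut(V)$ such that $\omega(U)$ is $G$-conjugate to $U$. Then $U\trianglelefteq V$ and $H_V\le\Aut(V,U)$. For $S\le\Aut(U)$, let $\widetilde S$ be its preimage in $\Aut(V,U)$. For $f\in F(H_U)$, define $\tilde f\in F(H_V)$ by $\tilde f(\omega)=f(\omega|_U)$ if $\omega(U)=U$, and $\tilde f(\omega)=0$ otherwise.

\begin{lemma}\label{lem closed}
{\rm(a)} If $K\le L$ are characteristic subgroups of $V$, then the groups $K(L\cap G_i)$ are closed in $V$. They form a chain from $K$ to $L$ with indices $1$ or prime.

\smallskip
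{\rm(b)} Suppose that $pR=0$, that $U$ is closed in $V$ and that $V/U$ is a $p$-group. If $f\in F(H_U)$ is fixed by $\Aut_V(U)$, then $e\tilde f=\widetilde{ef}$.
\end{lemma}

\begin{proof}
(a) Let $U=K(L\cap G_i)$ and let $\omega(U)$ be conjugate to $U$. Then $K\le\omega(U)\le L$ and $|\omega(U)\cap G_i|=|U\cap G_i|=|L\cap G_i|$. Hence $\omega(U)\ge U$.

(b) As $U$ is closed, $\tilde f$ is the restriction of $f\circ r$ to the orbit $H_V\backslash\Aut(V)$, whose span is $e_V$-stable. For $x$ in this orbit, Lemma~\ref{lem necessary} gives
\[
 \tilde f(e_Vx)=f(re_Vx)=f(\Br_V(e_U)rx)=f(e_Urx).
\]
The last equality holds because $f$ and $e_Urx$ are $V$-invariant, so that each non-trivial $V$-orbit contributes a multiple of $p$.
\end{proof}

For $s\in\Aut(G)$ put $[s]:=[(G\times G)/L(s,\mathrm{id})]$. This unit acts on $X_U$ by $[\mu]\mapsto[s\circ\mu]$, and it conjugates $[(G\times G)/L]$ into $[(G\times G)/(s\times s)(L)]$. So if $G$ is abelian and $s$ is a power map, then $[s]$ is central in $B^{\trl}(G,G)$.

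\bigskip
\begin{proof}{\bf of Theorem~\ref{thm nilpotent}.}\quad
By Theorem~\ref{thm left-free} it suffices to treat the bifree ring. Replacing $e$ by $1-e$ if necessary, assume that the component $e_1\in R$ at the trivial group is $0$. We show that $eF(H_V)=0$ for all $V\le G$, by induction on $|V|$. Then $e=0$ by Theorem~\ref{thm bifree}.

Let $V\neq1$, and choose $i$ such that $U=V\cap G_i$ has prime index $p$ in $V$. Put $S=\widetilde{H_U}$. Apply Lemma~\ref{lem closed}(b) to $f=1_{H_U}$ over a residue field of $R$ of characteristic $p$. It shows that $eF(S)$ has rank $0$, so $eF(S)=0$.

Let $S_0$ be the kernel of the action of $S$ on $V/U$. Then $H_V\le S_0$, and $S/S_0$ is cyclic of order dividing $p-1$. The group $S_0$ centralizes all factors of the series $(V\cap G_j)$, so it induces a $q$-group on the Sylow $q$-subgroup of $V$ for each $q$. Thus $S_0$ is nilpotent, and its prime divisors divide $|G|$. Repeated use of Lemma~\ref{lem subnormal} gives $eF(H_V)=0$.

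Conversely, let $G$ be abelian and let the prime $\ell$ be invertible in $R$. If $\ell$ divides $|G|$, the family which is $1$ at the $\ell'$-subgroups and $0$ elsewhere is compatible. If $\ell$ divides $p-1$ for a prime divisor $p$ of $|G|$, then $G$ has a power automorphism $s$ of order $\ell$, and $\ell^{-1}\sum_{j=1}^\ell[s^j]$ is a non-trivial central idempotent.
\end{proof}

Now let $G\neq1$ be a $p$-group of rank $m$, with $p$ odd, and let $k$ be a field of characteristic $p$. For $a\in\ZZ/(p-1)$ let $\St_a=\St\otimes\det^a$ be the twisted Steinberg module of $k\GL_m(p)$. It is absolutely simple and projective. Recall that the fixed points in $\St$ of the unipotent radical of a parabolic subgroup form the Steinberg module of the Levi subgroup, on which the centre of the Levi subgroup acts trivially. Applied to $\GL_{m-1}(p)\times\GL_1(p)$, this gives:
\begin{quote}
$(**)$\quad For $a\neq0$, no non-zero vector of $\St_a$ is fixed by the centralizer of a hyperplane of $\FF_p^m$, or by the centralizer of the quotient by a line.
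\end{quote}

\begin{proposition}\label{prop families}
The algebra $kB^\Delta(G,G)$ has the following central idempotents, all defined over $\FF_p$.

\smallskip
{\rm(a)} If $G$ is abelian: the $p-1$ primitive idempotents of the group algebra of the group of power automorphisms of order dividing $p-1$.

\smallskip
{\rm(b)} If $G\cong p^{1+2}_+$ and $\zeta\in\FF_p^\times$ has order $3$: the element $d=\frac13(1+[s]+[s^2])$, where $s$ is an automorphism of order $3$ which acts on $G/G'$ as the scalar $\zeta$.

\smallskip
{\rm(c)} If $m\ge2$ and $C_G(E)=E$ for all elementary abelian $E\le G$ of rank $m$: for each $a\neq0$, a block $\st_a$ which acts on $F_E$ as the projection onto the $\St_a$-isotypic summand, and as $0$ on $F_U$ for $U\not\cong E$.
\end{proposition}

\begin{proof}
Part (a) is clear.

(b) It suffices to check over $\QQ$ that each $d_U$ is central. This is clear for $U=1$, and also for $U=G$, as $s$ is central in $\Out(G)=\GL_2(p)$. For $|U|=p$ we have $[s\circ\mu]=[\mu]\zeta^{\pm1}$, so $d_U$ is the average over the subgroup $\langle\zeta\rangle$ of the abelian group $\Aut(U)$. For $|U|=p^2$, each orbit on $X_U$ is $N\backslash\GL_2(p)$ with $N$ the upper unitriangular group, and $s$ acts on it by left multiplication with $t=\mathrm{diag}(\zeta^2,\zeta)$. The monomial matrices represent the double cosets of $N$ and normalize $\langle t\rangle$. So $d_U$ is central.

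(c) The projection is non-zero, because the $p$-group $H_E$ has fixed vectors in $\St_a$. It is therefore a block of $\calH_k(E)$. We check (\ref{eqn C}) for $[V:U]=p$. If $V\cong E$, every function $f\circ r$ is fixed by the centralizer of the hyperplane $U$, so $r\circ(\st_a)_V=0$ by $(**)$. If $U\cong E$, then $\Aut_V(U)\neq1$. As $(\st_a)_U$ factors through a projective module, it is a relative trace from the trivial subgroup, and $\Br_V((\st_a)_U)=0$. Thus both sides of (\ref{eqn C}) always vanish, and Theorem~\ref{thm bifree} applies.
\end{proof}

\begin{lemma}\label{lem key}
Every central idempotent of $kB^\Delta(G,G)$ lies in the unitary subalgebra generated by the idempotents of Proposition~\ref{prop families}.
\end{lemma}

We postpone the proof to Section~\ref{sec key}.

\bigskip
\begin{proof}{\bf of Theorem~\ref{thm p-groups}.}\quad
For $p=2$ both formulas give $1$, as does Theorem~\ref{thm nilpotent}. Let $p$ be odd. By Lemma~\ref{lem etale}(a) we may assume that $R=k$.

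(a) Decompose $1$ into $n_1$ central idempotents: those of Proposition~\ref{prop families}(a), or $d$ and $1-d$, or $1$ itself. Each has a non-zero component at the group of order $p$, whereas the $n_2$ blocks $\st_a$ do not. By Lemma~\ref{lem key} there are exactly $n_1+n_2$ blocks.

(b) Condition (\ref{eqn L}) says that $e$ commutes with all $\Aut(V,M)$-homomorphisms $F_{V/M}\to F_V$. For $m\ge2$, the condition for $n_2'\neq0$ says that no subgroup of $G$ has a proper quotient isomorphic to $E=C_p^m$. It implies $n_2\neq0$. If it holds, then each $\st_a$ satisfies (\ref{eqn L}): the only case to check is $V\cong E$ with $M\neq1$, and this follows from $(**)$. This settles the case $n_2'\neq0$, in which $G\not\cong p^{1+2}_+$. It also settles the abelian case, where $n_2=n_2'$ and the power automorphisms are central in $kB^{\trl}(G,G)$.

Suppose that $n_2\neq0$ and that $V/M\cong E$ with $M\neq1$. The point stabilizers of $\Aut(V,M)$ on $X_V$ are $p$-groups, so every non-zero $k\Aut(V,M)$-module has a non-zero homomorphism to $F_V$. Applied to the summand $\St_a$ of $F_{V/M}$, this joins $\st_a$ to a block with non-zero $V$-component, that is, to one of the other $n_1$ blocks.

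Finally, let $G\cong p^{1+2}_+$ with $p\equiv1\bmod3$. Take $V=G$ and $M=G'$. The one-dimensional module $\det$ is a direct summand of $F_{G/G'}$, on which $d$ acts as $1$ and all $\st_a$ act as $0$. It is also a submodule of $F_G$, where $d$ acts on it as $\frac13(1+\zeta^2+\zeta^4)=0$. So the remaining two blocks are joined.
\end{proof}

\section{Proof of Lemma~\ref{lem key}}\label{sec key}

We keep $p$, $G$, $m$ and $k$, and fix a central idempotent $e$ of $kB^\Delta(G,G)$. We may assume that $k$ is algebraically closed.

We use two standard facts on $p$-groups $V$, with $p$ odd. First, if $|V'|=p$, then $v\mapsto v^p$ is an endomorphism with kernel $\Omega_1(V)$. Second, $V$ is minimal non-abelian if and only if it has two generators and $|V'|=p$. In the latter case, either $V\cong p^{1+2}_+$ or $\Omega_1(V)$ is elementary abelian.

\begin{lemma}\label{lem support}
Let $U\le G$, let $Q\ge H_U$ be a $p$-subgroup of $\Aut(U)$, and let $x\in\Aut(U)$ lie in the support of the function $e1_Q$.

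\smallskip
{\rm(a)} If $U$ is closed in $V$ and $x^{-1}\Aut_V(U)x\le Q$, then some element of $xQ$ extends to an automorphism of $V$. In particular, this element normalizes $\Aut_V(U)$.

\smallskip
{\rm(b)} If a homomorphism $\phi\colon Q\to\FF_p$ vanishes on $H_U$, then $\phi(q)=\phi(x^{-1}qx)$ for all $q\in Q\cap xQx^{-1}$.
\end{lemma}

\begin{proof}
(a) The characteristic function $f$ of $Qx^{-1}$ is fixed by $\Aut_V(U)$, and $(ef)(1)=(e1_Q)(x)\neq0$. By Lemma~\ref{lem closed}(b), $\tilde f\neq0$. So some element of $Qx^{-1}$ extends to $V$, and so does its inverse.

(b) We may assume that $Q_0=\ker\phi$ has index $p$. The function $f=e1_{Q_0}$ is $Q_0$-biinvariant. By $(*)$, it is invariant under conjugation by $Q$. For $q\in Q\cap xQx^{-1}$ and $n\in Q$ this gives $f(xn)=f(x\cdot x^{-1}qx\cdot nq^{-1})$. If $\phi(q)\neq\phi(x^{-1}qx)$, then $f$ is constant on $xQ$, and $(e1_Q)(x)=\sum_{n\in Q/Q_0}f(xn)=0$.
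\end{proof}

\begin{nothing}{\bf The Hecke algebra of the unitriangular group.}\quad
Let $B=TN\le\GL_j(p)$ be the upper triangular group, with $T$ diagonal and $N$ unitriangular. We write characters of $T$ and $B$ as tuples $\chi=(a_1,\ldots,a_j)$ over $\ZZ/(p-1)$. Then $F(N)=\bigoplus_\chi F(B,\chi)$.

The algebra $\calY_j=\End_{k\GL_j(p)}(F(N))$ has a basis $h_x$, indexed by the monomial matrices, with $h_x1_N=1_{NxN}$. It contains $kT$, which is spanned by the projections $\pi_\chi$ onto the summands $F(B,\chi)$. Let $s_i=(i,i+1)\in S_j$, and let $h_i$ be the basis element of the standard lift of $s_i$ of determinant $1$. We use the following results of Yokonuma \cite{Y} and Sawada \cite{S}; see also \cite[Chapter~6]{CE}. The algebra $\calY_j$ is generated by $kT$ and the $h_i$, with defining relations the braid relations and
\[
 h_i\pi_\chi=\pi_{s_i\chi}h_i,\qquad h_i^2\pi_\chi=\begin{cases}-h_i\pi_\chi&\text{if $a_i=a_{i+1}$,}\\0&\text{otherwise.}\end{cases}
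\]
Its simple modules are the one-dimensional modules $(\chi,J)$ with $J\subseteq\{i\mid a_i=a_{i+1}\}$. Here $\pi_\chi$ acts as $1$, and $h_i$ acts as $-1$ for $i\in J$ and as $0$ otherwise.

For $w\in S_j$, let $h_w$ be the product of the $h_i$ along a reduced word, and let $w_0$ be the longest element. For constant $\chi=(a,\ldots,a)$, the algebra $\pi_\chi\calY_j$ is the $0$-Hecke algebra of $S_j$. By Norton \cite[\S5]{N}, it has two blocks if $j=2$ and three if $j\ge3$. Two of them are $\pi_\chi\sum_wh_w$ and $\pm\pi_\chi h_{w_0}$, the projections onto $\det^a$ and $\St_a$.
\end{nothing}

\begin{lemma}\label{lem Y}
For $j\ge2$, every central idempotent of $\calY_j$ has the form
\begin{equation}\label{eqn eta}
 \theta+y\sum_{w\in S_j}h_w+zh_{w_0}.
\end{equation}
Here $\theta\in kT$ is an $S_j$-invariant idempotent, $y$ and $z$ are linear combinations of the $\pi_\chi$ with $\chi$ constant, and $y=0$ if $j=2$.
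\end{lemma}

\begin{proof}
By Norton's result, it suffices to show that the modules $(\chi,J)$ with $\chi$ in one non-constant $S_j$-orbit lie in one block. Suppose that $a_i\neq a_{i+1}$. Let $v$ span $(\chi,J)$ and let $v'$ span $(s_i\chi,J\smallsetminus\{i-1,i+1\})$. In the direct sum of these modules, redefine $h_iv:=v'$. The relations still hold; in the braid relations between $h_i$ and $h_{i\pm1}$ both sides act as $0$. We obtain a non-split extension, so the two modules lie in one block.

If $J\neq\emptyset$, choose such an $i$ at minimal distance from $J$. The above move then decreases either $|J|$ or this distance. So we reach $J=\emptyset$, and the same move links the modules $(\chi,\emptyset)$ within an orbit.
\end{proof}

For an elementary abelian subgroup $U\le G$ of rank $j$, we always choose a basis such that $H_U\le N$. By $(*)$, $e$ acts on $F(N)$ as a central idempotent $\eta_j\in\calY_j$ which depends neither on $U$ nor on the basis. The letter $E$ denotes elementary abelian subgroups of rank $m$.

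\bigskip
\noindent{\bf Step 1.} {\em The idempotent $e$ is determined by $\eta_m$.}

\smallskip
An elementary abelian subgroup $V$ of rank $j+1$ has a closed hyperplane $U$. Here the map $f\mapsto\tilde f$ is injective and commutes with $e$, by Lemma~\ref{lem closed}. It sends the generator of $F(B,\chi)$ to that of $F(B,(\chi,0))$. So for $0\le j<m$ and $\epsilon\in\{0,1\}$:
\begin{equation}\label{eqn append}
 \text{$e$ acts as $\epsilon$ on $F(B,\chi)$}\iff\text{$e$ acts as $\epsilon$ on $F(B,(\chi,0))$.}
\end{equation}
It suffices to show that $\eta_m=0$ implies $e=0$. By (\ref{eqn append}) and Lemma~\ref{lem subnormal}, $\eta_m=0$ implies $e_V=0$ for all elementary abelian $V$. For the other subgroups $V$ we use induction on $|V|$. The subgroup $\Omega_1(Z(V))\Phi(V)$ is proper, so it lies in a closed subgroup $U$ of index $p$. From $e_U=0$ and Lemma~\ref{lem closed}(b) we get $eF(\widetilde{H_U})=0$. By Lemma~\ref{lem subnormal}, it remains to show that $\widetilde{H_U}$ is a $p$-group.

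Let $s\neq1$ be a $p'$-element of $\widetilde{H_U}$. It centralizes $U$, so it acts non-trivially on $V/U$, and $[V,s]\le C:=C_V(U)$. Thus $V=UC$ and $[C:Z(U)]=p$. Hence $C$ is abelian and equal to $Z(V)$. By coprime action, $C=Z(U)\times[C,s]$. Then $[C,s]$ is a central subgroup of order $p$ which is not contained in $U$, contrary to the choice of $U$.

\smallskip
If $G$ is abelian, the idempotents of Proposition~\ref{prop families}(a) and their sums realize all idempotents of $kT$ supported on scalar matrices. This proves Lemma~\ref{lem key} for $m=1$, where $G$ is cyclic. From now on let $m\ge2$, and write $\eta_m$ as in (\ref{eqn eta}).

\bigskip
\noindent{\bf Step 2.} {\em We have $y=0$.}

\smallskip
Suppose not. Then $m\ge3$, and for each simple reflection the support of $e1_N$ contains a monomial matrix $x$ representing it.

Assume first that $H_E<N$ for some $E$. Then some non-zero homomorphism $\phi(n)=\sum_ic_in_{i,i+1}$ vanishes on $H_E$. Choose $i$ with $c_i\neq0$, let $q\neq1$ lie in the $i$-th simple root subgroup, and let $x$ represent $s_{i-1}$ or $s_{i+1}$. Then $x^{-1}qx$ lies in a positive root subgroup which is not simple. So $\phi(x^{-1}qx)=0\neq\phi(q)$, contradicting Lemma~\ref{lem support}(b).

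Now assume that $H_E=N$. Let $g\in N_G(E)$ induce a transvection, and put $V=E\langle g\rangle$. Then $|V'|=p$, and $\Omega_1(Z(V))=C_E(g)$ by the maximality of $m$. Lemma~\ref{lem closed}(a) gives a closed subgroup $E_1$ of order $p^m$ with $\Omega_1(Z(V))<E_1\le\Omega_1(V)$. It is elementary abelian, and $\Aut_V(E_1)$ is the group of transvections with centre $V'$ and axis $\Omega_1(Z(V))$. Any two flags have a common adapted basis, so we may assume that $\Aut_V(E_1)$ is a positive root subgroup. As $m\ge3$, some simple reflection moves it to a different positive root subgroup. By Lemma~\ref{lem support}(a), these two root subgroups are conjugate under $N$. This is false, since $N$ preserves the positions of centre and axis relative to the standard flag.

\bigskip
\noindent{\bf Step 3.} {\em We may assume that $z=0$.}

\smallskip
By (\ref{eqn append}), $e$ acts as a scalar on $F(B,(0,\ldots,0))$, so $z\pi_{(0,\ldots,0)}=0$. If $C_G(E)=E$ for all $E$, we can therefore make $z$ vanish by adding or subtracting blocks $\st_a$.

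Otherwise some $E$ has index $p$ in an abelian subgroup $V$. Then $E=\Omega_1(V)$, and $\Aut(V)$ stabilizes the line $L=V^p$. We may assume that $L$ is spanned by a basis vector, say the $i$-th. Define the position of a line as the largest index of a non-zero coordinate; it is $N$-invariant. By Lemma~\ref{lem support}(a), $x^{-1}L$ has position $i$ for all $x$ in the support of $e1_N$. If $z\neq0$, this support contains $Nx_0$ for an antidiagonal matrix $x_0$. The lines $x_0^{-1}n^{-1}L$, $n\in N$, include one of position $m+1-i$ and one of position $m$. This forces $m=1$. Hence $z=0$.

\bigskip
Now $\eta_m=\theta$. By (\ref{eqn append}), $\eta_j$ is the image of $\theta$ under the projection of $T$ onto its first $j$ coordinates. Let $D_j$ be the support of $\eta_j$, and put $D=D_m$. These sets of tuples $t=(t_1,\ldots,t_j)$ are stable under permutation of the coordinates. Let $\epsilon(\chi)\in\{0,1\}$ be the scalar by which $e$ acts on $F(B,\chi)$; it is a symmetric function of $\chi$. Lemma~\ref{lem support}(a) yields:
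\begin{quote}
$(\dagger)$\quad If $U$ is elementary abelian of rank $j$ and closed in $V$, and if $t\in D_j$, then some $\omega\in\Aut(V,U)$ satisfies $\omega|_U\in tN$.
\end{quote}
If $D\subseteq\{1\}$, then $e\in\{0,1\}$ by Step~1.

\bigskip
\noindent{\bf Step 4.} {\em If $G$ has a subgroup $V\cong p^{1+2}_+\times C_p^{j-2}$, then $D_j$ is stable under $(t_1,t_2,\ldots,t_j)\mapsto(t_2/t_1,t_2,\ldots,t_j)$.}

\smallskip
Choose a closed subgroup $U$ with $Z(V)<U<V$. It is elementary abelian of rank $j$. The group $\Aut(V)$ maps onto $\GL(V/Z(V))\times\GL(Z(V)/V')$, and $\widetilde B$ lies in the preimage $\widehat B$ of a Borel subgroup which stabilizes $U/Z(V)$. Let $\alpha$ and $\beta$ be the characters of $\widehat B$ on $U/Z(V)$ and $V/U$, and let $\gamma=(\gamma_3,\ldots,\gamma_j)$ be those on the composition factors of $Z(V)/V'$. The diagonal characters of $B$ pull back to $\alpha,\alpha\beta,\gamma_3,\ldots,\gamma_j$ in some order.

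By Lemma~\ref{lem closed}(b), $e$ acts as $\epsilon(a,b,c)$ on $F(\widetilde B,\alpha^{a+b}\beta^b\gamma^c)$, for all $a$, $b$ and all $(j-2)$-tuples $c$. The same then holds on the submodule $F(\widehat B,\alpha^{a+b}\beta^b\gamma^c)$. Likewise, $e$ acts as $\epsilon(-a,a+b,c)$ on $F(\widehat B,\alpha^b\beta^{a+b}\gamma^c)$. These two characters of $\widehat B$ are conjugate under the Weyl group, so Mackey's formula gives a non-zero homomorphism between the two modules. By $(*)$, $\epsilon(a,b,c)=\epsilon(-a,a+b,c)$, which proves the claim.

\bigskip
\noindent{\bf Step 5.} {\em Lemma~\ref{lem key} holds for $e$ if $D$ consists of scalars. This is the case if $H_E<N$ for some $E$.}

\smallskip
If $H_E<N$, take $\phi$ and $i$ as in Step~2. Lemma~\ref{lem support}(b) gives $t_i=t_{i+1}$ for all $t\in D$. By symmetry, $D$ consists of scalars.

Suppose that $D$ consists of scalars. The abelian case was treated in Step~1, so let $V\le G$ be minimal non-abelian. All $D_j$, $j\ge1$, consist of the same scalars $\lambda$. If $V\cong p^{1+2}_+$, Step~4 gives $(1,\lambda)\in D_2$, so $\lambda=1$. Otherwise, $(\dagger)$ gives an automorphism $\omega$ of $V$ whose only eigenvalue on $\Omega_1(V)$ is $\lambda$. The kernel $\Omega_1(V)$ and the cokernel $V/V^p$ of the $p$-th power map have the same $\langle\omega\rangle$-composition factors. So both eigenvalues of $\omega$ on $V/\Phi(V)$ equal $\lambda$, and $\omega$ acts as $\lambda^2$ on $V'\le\Omega_1(V)$. Again $\lambda=1$.

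\smallskip
From now on we assume that $H_E=N$ for all $E$.

\bigskip
\noindent{\bf Step 6.} {\em The case $m\ge3$.}

\smallskip
Let $g\in N_G(E)$ induce the element $u\in N$ whose only non-zero entries above the diagonal are $u_{12}=u_{23}=1$. It has order $p$. We claim that $E$ is the only elementary abelian subgroup of rank $m$ in $E\langle g\rangle$. Any other such subgroup meets $E$ in a hyperplane. No non-trivial power of $u$ centralizes a hyperplane, so this subgroup centralizes $E$, against the maximality of $m$.

Thus $E$ is closed in $E\langle g\rangle$. By $(\dagger)$, for each $t\in D$ some element of $tN$ normalizes $\langle u\rangle$. Computing in $N/N'$ gives $t_1/t_2=t_2/t_3$. By symmetry,
\begin{equation}\label{eqn square}
 t_it_l=t_j^2\qquad\text{for all $t\in D$ and all distinct $i,j,l$.}
\end{equation}

Next we find indices $i,j,l$ with $i\neq j$ such that
\begin{equation}\label{eqn product}
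 t_it_l=t_j\qquad\text{for all $t\in D$.}
\end{equation}
Let $g\in N_G(E)$ now induce a transvection, and put $V=E\langle g\rangle$. If $g^p=1$, then $V\cong p^{1+2}_+\times C_p^{m-2}$. Step~4 and (\ref{eqn square}) give $(t_2/t_1)t_3=t_2^2=t_1t_3$, that is, $t_1^2=t_2$. If $g^p\neq1$, then $\Omega_1(\langle g\rangle)$ centralizes $E$ and hence lies in $E$. Thus $E=\Omega_1(V)$, and the power map identifies $V/E$ with $V^p$. Let $\alpha$ and $\beta$ be the characters of $\widetilde B$ on $E/C_E(g)$ and on the composition factors of the cyclic group $V/E$. Then $\widetilde B$ acts by $\alpha\beta$ on $V'\le C_E(g)$ and by $\beta$ on $\Omega_1(V^p)\le E$. So $\alpha$, $\alpha\beta$, $\beta$ are diagonal characters $t_i,t_j,t_l$ with $i\neq j$, and $(\dagger)$ gives (\ref{eqn product}).

If $l=j$, then $t_i=1$ on $D$. If $i,j,l$ are distinct, then $t_j=1$ on $D$ by (\ref{eqn square}). If $l=i$, then by symmetry each coordinate is the square of each other one; as $m\ge3$, all coordinates are equal, and so equal to $1$. In every case symmetry gives $D\subseteq\{1\}$.

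\bigskip
\noindent{\bf Step 7.} {\em The case $m=2$.}

\smallskip
Suppose that $G$ has a minimal non-abelian subgroup $V\not\cong p^{1+2}_+$. Then $\Omega_1(V)$ has rank $2$. For $t\in D$ take $\omega$ as in $(\dagger)$. As in Step~5, it has the eigenvalues $t_1,t_2$ on $V/\Phi(V)$ and acts as $t_1t_2$ on $V'$. But $\widetilde B$ acts on $V'$ by a fixed one of its two diagonal characters. So the other coordinate is $1$ throughout $D$, and $D\subseteq\{1\}$. We may therefore assume that all minimal non-abelian subgroups are isomorphic to $p^{1+2}_+$.

Suppose that $|G|>p^3$. As $p$ is odd, we can choose $E\trianglelefteq G$. Since $[G:C_G(E)]=p$, there is $V\trianglelefteq G$ of order $p^3$ with $E<V\le C_G(E)$. Write $V=\langle v\rangle\times\langle w\rangle\cong C_{p^2}\times C_p$. Its automorphisms are the maps
\[
 v\mapsto v^aw^b,\qquad w\mapsto v^{pc}w^{a'}\qquad(p\nmid aa').
\]
They induce all of $B$ on $E=\langle v^p,w\rangle$, with diagonal $t=(a,a')$. The group $Q=\widetilde N$ is non-abelian of order $p^3$. Its Frattini quotient has coordinates $b,c$, and conjugation by the above automorphism acts on it with eigenvalues $(t_1/t_2)^{\pm1}$.

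If $H_V=Q$, some $g\in G$ conjugates $v$ to $v^{1+p}$. Then $\langle v,g\rangle$ is minimal non-abelian and not of exponent $p$, which we have excluded. So some non-zero homomorphism $\phi\colon Q\to\FF_p$ vanishes on $H_V$. By Lemma~\ref{lem closed}(b), the support of $e1_Q$ is the preimage of $DN$. By Lemma~\ref{lem support}(b), its elements fix $\phi$. Hence $t_1=t_2$ on $D$, and Step~5 applies.

There remains $G\cong p^{1+2}_+$. Take $V=G$, in which $E$ is closed, and let $\alpha,\beta$ be as in Step~4. The group $\widetilde B$ maps onto $B$, with diagonal $t=(\alpha\beta,\alpha)$. It acts by $\alpha/\beta$ on $\widetilde N/H_G$, a group of order $p$. The argument of the last paragraph gives $\alpha=\beta$ on the preimage of $DN$. So $t_1=t_2^2$ on $D$, and $t_2=t_1^2$ by symmetry. Thus $\theta$ is an $S_2$-invariant idempotent in the group algebra of $\{(\lambda^2,\lambda)\mid\lambda\in\FF_p^\times,\ \lambda^3=1\}$. If $p\not\equiv1\bmod3$, then $\theta\in\{0,1\}$. Otherwise there are four such idempotents, and they come from $0$, $1$, $d$ and $1-d$. By Step~1, the proof of Lemma~\ref{lem key} is finished.\qed

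\section{Examples}\label{sec ex}

\begin{example}
Let $G$ be a $2$-group. By Theorem~\ref{thm nilpotent}, both algebras have one block over every connected ring in which $2$ is not invertible. The odd prime divisors of the groups $\Out(U)$ play no role.
\end{example}

\begin{example}
For odd $p$, Theorem~\ref{thm p-groups} gives the following numbers of blocks.
\[
\begin{array}{l|c|c}
 G&\ZZ_pB^\Delta(G,G)&\ZZ_pB^{\trl}(G,G)\\\hline
 C_p^m,\ m\ge2&2p-3&2p-3\\
 \text{any other abelian $p$-group}\neq1&p-1&p-1\\
 p^{1+2}_+,\ p\equiv1\bmod3&p&1\\
 \text{any other non-abelian group of order }p^3&p-1&1\\
 C_p\wr C_p&p-1&p-1
\end{array}
\]
For the last row, note that every submodule of the base group is cyclic. Hence a subgroup not contained in the base group has at most two generators, while $m=p\ge3$.
\end{example}

\end{document}
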